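\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title[A direct proof of uniqueness for the Choquard equations]
{A direct proof of uniqueness and nondegeneracy \\ of ground states to the nonlinear Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\R^N,
\]
where $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$. Seok proved uniqueness and nondegeneracy of the positive radial ground state for $\alpha$ near $0$ or $N$, and Fan, Li and Zhang recently did so for all $\alpha$ and all subcritical $p\ge2$. We give a short, elementary proof in this whole range. The main step shows that $v(\lambda x)/u(x)$ is radially decreasing whenever $u,v$ are positive decreasing solutions and $\lambda\ge1$. It needs no limit equation, continuation argument or spectral theory, and it does not use Kwong's theorem.
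\end{abstract}

\maketitle

\section{Introduction}
Fix $N\ge3$, $\alpha\in(0,N)$ and $p>1$. The subject of this paper is the nonlinear Choquard equation
\begin{equation}\label{main-eq}
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\R^N,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
with the Riesz potential
\[
I_\alpha(x)=c_\alpha|x|^{\alpha-N},\qquad c_\alpha=\frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha}.
\]
For $(N,\alpha,p)=(3,2,2)$ this is Pekar's model of the polaron and Choquard's model of a one-component plasma; see \cite{Lieb} and the survey \cite{MVguide}.

The solutions in $H^1(\R^N)$ are the critical points of
\[
J_\alpha(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+u^2\big)\,dx-\frac1{2p}\int_{\R^N}(I_\alpha*|u|^p)|u|^p\,dx,
\]
and a \emph{ground state} is a nontrivial critical point of least energy. We call a function on $\R^N$ \emph{decreasing} if it is radial and nonincreasing in $|x|$. A \emph{decreasing solution} is a positive decreasing function in $C^2\cap L^1$ that solves \eqref{main-eq}. Moroz and Van Schaftingen \cite{MV} showed that ground states exist for $\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2}$ and that, up to sign and translation, they are decreasing solutions. For $p\ge2$, such a solution $u$ is \emph{nondegenerate} if the solutions $\phi\in L^2(\R^N)$ of
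\begin{equation}\label{linearized}
L\phi:=-\Delta\phi+\phi-p\big(I_\alpha*(u^{p-1}\phi)\big)u^{p-1}-(p-1)(I_\alpha*u^p)u^{p-2}\phi=0
\end{equation}
are exactly the linear combinations of $\partial_{x_1}u,\dots,\partial_{x_N}u$.

For $(N,\alpha,p)=(3,2,2)$, uniqueness is due to Lieb \cite{Lieb}, and nondegeneracy to Lenzmann \cite{Lenzmann} and Wei and Winter \cite{WW}. Nearby parameters are treated in \cite{Xiang,Li}. Seok \cite{Seok} obtained both properties for $\alpha$ near $0$ or $N$. At each endpoint he shows that the ground states converge to a limit profile, using uniform estimates for $I_\alpha$ and the energy asymptotics of \cite{RV}. He then applies Kwong's theorem \cite{K} and the implicit function theorem, and a second compactness argument gives nondegeneracy.

Two recent papers go beyond the perturbative regimes. Both first prove that every positive solution is nondegenerate and has Morse index one, and then deduce uniqueness by a global argument. Fan, Li and Zhang \cite{FLZ} cover all $\alpha$ and $p\ge2$. Their uniqueness proof combines a blow-up analysis as $\alpha\to N$, Kwong's theorem, the a priori estimates of \cite{Li}, and continuation in $\alpha$ and in $p$. Xia, Zhang and Zhang \cite{XZZ} cover $\alpha\ge2$ and $p\ge2$, as well as $p<2$ when $\alpha=2$. They use total positivity, a Schur complement reduction and a minimax argument on the Nehari manifold.

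Here we compare two solutions directly, with $\alpha$ and $p$ fixed.

\begin{thm}\label{comparison}
Let $p\ge2$ and let $u,v$ be decreasing solutions of \eqref{main-eq}. Then $x\mapsto v(\lambda x)/u(x)$ is decreasing for every $\lambda\ge1$.
\end{thm}

To prove this we lower $\lambda$ from $\infty$ to $1$ and keep the logarithmic derivatives of the two functions in order. The dilated solution satisfies \eqref{main-eq} with $-\Delta+\lambda^2$ in place of $-\Delta+1$. A Wronskian identity shows that the excess $\lambda^2-1$ turns a weak ordering into a strict one, so the process cannot stop before $\lambda=1$.

Taking $\lambda=1$ in Theorem \ref{comparison} gives uniqueness. Taking $v=u$ shows that $-ru'/u$ is monotone, which is the key to nondegeneracy.

\begin{thm}[Uniqueness and nondegeneracy]\label{main}
Let $N\ge3$, $\alpha\in(0,N)$ and $2\le p<\frac{N+\alpha}{N-2}$. Then \eqref{main-eq} has exactly one positive radial ground state, and this ground state is nondegenerate.
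\end{thm}

\begin{remark}
The hypothesis holds for every $\alpha$ if $p\in[2,\frac N{N-2})$, and for every $\alpha>(N-2)p-N$ if $p\in(2,\frac{2N}{N-2})$. So Theorem \ref{main} contains the main theorem of \cite{Seok} (Theorem 1.4 in the arXiv version). It is in turn contained in \cite{FLZ}; our contribution is the proof.
\end{remark}

Apart from textbook facts, the proof quotes only the existence, regularity and monotonicity of ground states from \cite{MV}. Several of its ideas have earlier sources. Proposition \ref{correlation} is a two-weight form of an inequality of Fan, Li and Zhang \cite[Lemma 3.4]{FLZ}. We prove it by the same scheme as theirs, except that the underlying one-dimensional representation of $I_\alpha$, which goes back to Rubin \cite{Rubin}, is checked on Gaussians instead of with hypergeometric functions. The passage from $h'$ to $|h'|$ in Section \ref{radial} is also used in \cite{FLZ}, within a constrained eigenvalue problem that Theorem \ref{comparison} allows us to skip. Section \ref{nonradial} is the usual Perron--Frobenius argument (compare \cite{Lenzmann}), applied on half-spaces. Theorem \ref{comparison} is proved by a form of the sliding method \cite{BN}, and the function $-ru'/u$ and quotients of solutions are familiar from the local theory \cite{K,SW}. The step that appears to be new is to slide the logarithmic derivatives under dilation (Lemma \ref{strict}).

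Section 2 contains the tools. Uniqueness is proved in Section 3 and nondegeneracy in Section 4. Section 5, which is not needed for the theorems above, gives a short derivation of the limit profiles of \cite{Seok}.

\section{Auxiliary results}
Radial functions are written as functions of $r=|x|$, and integrals without a domain are over $\R^N$. We write $\one_r$ for the indicator function of the ball $B_r=\{|x|<r\}$, and $\omega$ for the area of the unit sphere.

\begin{prop}[\cite{MV}]\label{known}
Let $\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}$. Then \eqref{main-eq} has a ground state. Every ground state belongs to $L^1\cap C^\infty$ and, up to sign and translation, is positive and decreasing.
\end{prop}

A function with two centres of symmetry is periodic. Hence no translation is needed for a positive radial ground state, which is therefore a decreasing solution.

For a positive radial function $u$ we put
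\[
W_u=(I_\alpha*u^p)u^{p-2},\qquad a_u=-u'/u .
\]

\begin{lemma}\label{basic}
Let $p\ge2$ and let $u$ be a decreasing solution. Then:
\begin{enumerate}[$(i)$]
\item $W_u$ is positive, continuous and decreasing, and tends to $0$ at infinity;
\item $a_u>0$ on $(0,\infty)$, and $a_u(r)/r$ has a finite positive limit as $r\to0$;
\item $a_u(r)\to1$ as $r\to\infty$, and $a_u'$ is bounded.
\end{enumerate}
In particular, $a_u(r)$ is comparable to $\min\{r,1\}$, and $u$, $\nabla u$, $D^2u$ decay exponentially.
\end{lemma}

\begin{proof}
Write $W=W_u$ and $a=a_u$. The function $u^p$ is integrable, continuous and tends to $0$. So $I_\alpha*u^p$ is the uniform limit, as $R\to\infty$, of the continuous functions $(I_\alpha\one_R)*u^p$, each of which tends to $0$. It is decreasing because it is a convolution of two nonnegative decreasing functions. Since $p\ge2$, this proves $(i)$.

The equation gives
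\[
0\le-r^{N-1}u'(r)=\int_0^r s^{N-1}(W-1)u\,ds .
\]
If $W(0)\le1$, or if the integral vanished at some $r>0$, then by $(i)$ the integral would be negative for large $r$. Thus $a>0$, and $a(r)/r\to(W(0)-1)/N>0$ as $r\to0$.

Finally, $a$ solves the Riccati equation
\[
a'=a^2-\frac{N-1}{r}\,a-1+W.
\]
Given $\ep\in(0,1)$, there is $\delta>0$ such that, for large $r$, we have $a'\ge\delta a^2$ where $a\ge1+\ep$, and $a'\le-\delta$ where $a\le1-\ep$. In the first case $a$ would blow up at a finite radius, and in the second it would become negative. Hence $a\to1$, and the Riccati equation shows that $a'$ is bounded.
\end{proof}

For a positive, continuous, integrable radial function $F$, let
\[
m_F(r)=\int_{B_r}F\Big/\int F
\]
be the fraction of its mass that lies in $B_r$.

\begin{lemma}\label{crossing}
Let $F,G$ be two such functions. If $F/G$ is decreasing, then $m_F\ge m_G$. If moreover $F/G$ is not constant, then $m_F>m_G$ on $(0,\infty)$, and $m_F(r)-m_G(r)\ge cr^N$ near $r=0$ for some $c>0$.
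\end{lemma}

\begin{proof}
The function $F/\int F-G/\int G$ has integral zero, and it can change sign only once, from positive to negative. If $F/G$ is not constant, it is positive at the origin and negative for large $r$.
\end{proof}

The next result is Chebyshev's inequality for the bilinear form
\[
D(f,g)=\int(I_\alpha*f)\,g .
\]

\begin{prop}[compare {\cite[Lemma 3.4]{FLZ}}]\label{correlation}
Let $f,g,\varphi,\psi$ be bounded decreasing functions, with $f,g$ positive and integrable and $\varphi,\psi\ge0$. Then
\[
D(f\varphi,g\psi)\,D(f,g)\ge D(f\varphi,g)\,D(f,g\psi).
\]
\end{prop}

\begin{proof}
For radial $f\ge0$ and $t\ge0$, put $Af(t)=\int_0^\infty s^{\frac\alpha2-1}f(\sqrt{t+s})\,ds$. We claim that there is $C=C(N,\alpha)>0$ such that, for all radial $f,g\ge0$,
\begin{equation}\label{abel}
D(f,g)=C\int_0^\infty Af(t)\,Ag(t)\,t^{\frac{N-\alpha}2-1}\,dt .
\end{equation}
Each side is the integral of $f(\sqrt{s_1})g(\sqrt{s_2})$ against a positive measure on $[0,\infty)^2$. By uniqueness for the Laplace transform, it is enough to take $f=e^{-\mu|x|^2}$ and $g=e^{-\nu|x|^2}$ with $\mu,\nu>0$. Then
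\[
D(f,g)=\int I_\alpha\,(f*g),\qquad f*g=\Big(\frac{\pi}{\mu+\nu}\Big)^{\frac N2}e^{-\frac{\mu\nu}{\mu+\nu}|x|^2},\qquad Af(t)=\Gamma(\tfrac\alpha2)\mu^{-\frac\alpha2}e^{-\mu t}.
\]
So both sides are constant multiples of $(\mu\nu)^{-\frac\alpha2}(\mu+\nu)^{\frac{\alpha-N}2}$, and \eqref{abel} follows.

Now let $f$ be as in the statement, so that $0<Af\le Af(0)<\infty$. For $t<r^2$, the substitution $s=(r^2-t)y$ gives
\[
\frac{A(f\one_r)(t)}{A(f-f\one_r)(t)}
=\frac{\int_0^1y^{\frac\alpha2-1}f\big(\sqrt{r^2y+t(1-y)}\big)\,dy}{\int_1^\infty y^{\frac\alpha2-1}f\big(\sqrt{r^2y+t(1-y)}\big)\,dy}.
\]
On the right, the numerator is nonincreasing in $t$ and the denominator is nondecreasing. Also $A(f\one_r)(t)=0$ for $t\ge r^2$. Hence $A(f\one_r)/Af$ is nonincreasing in $t$. By the layer cake formula so is $A(f\varphi)/Af$, and likewise $A(g\psi)/Ag$.

Apply Chebyshev's integral inequality to these two nonincreasing functions, with the finite measure $Af\,Ag\,t^{\frac{N-\alpha}2-1}dt$. By \eqref{abel}, this is the assertion.
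\end{proof}

\section{Uniqueness of ground states}
Let $p\ge2$ and let $u,v$ be decreasing solutions. With $\gamma=\frac{\alpha+2}{2p-2}$, the dilation $w(x)=\lambda^\gamma v(\lambda x)$ satisfies
\begin{equation}\label{dilated}
-\Delta w+\lambda^2w=W_w\,w,\qquad a_w(r)=\lambda a_v(\lambda r).
\end{equation}
Define
\[
q(\lambda)=\inf_{r>0}\frac{\lambda a_v(\lambda r)}{a_u(r)},\qquad\lambda\ge1 .
\]
Thus $q(\lambda)\ge1$ if and only if $w/u$ is decreasing.

\begin{lemma}\label{strict}
If $\lambda>1$ and $q(\lambda)\ge1$, then $q(\lambda)>1$.
\end{lemma}

\begin{proof}
Consider the positive functions
\[
F=uw^{p-1}(I_\alpha*w^p),\qquad G=u^{p-1}w\,(I_\alpha*u^p),\qquad H=(\lambda^2-1)uw .
\]
The equations for $u$ and $w$ give $\operatorname{div}(w\nabla u-u\nabla w)=F-G-H$. Hence
\begin{equation}\label{wronskian}
\omega r^{N-1}uw\,(a_w-a_u)=\int_{B_r}(F-G-H),
\end{equation}
and letting $r\to\infty$ we get $\int F=\int G+\int H$.

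We compare $F$ and $G$ through $E=uw^{p-1}(I_\alpha*u^p)$. By assumption $w/u$ is decreasing. So Proposition \ref{correlation} applies with
\[
f=uw^{p-1},\qquad g=u^p,\qquad\varphi=\one_r,\qquad\psi=(w/u)^p,
\]
and it says that $m_F\ge m_E$. Since $E/G=(w/u)^{p-2}$ is decreasing, Lemma \ref{crossing} gives $m_E\ge m_G$. Therefore \eqref{wronskian} yields
\[
\omega r^{N-1}uw\,(a_w-a_u)\ \ge\ m_G\int F-m_G\int G-m_H\int H\ =\ (m_G-m_H)\int H .
\]

Now $G/H=W_u/(\lambda^2-1)$ is decreasing and not constant. By Lemma \ref{crossing}, $a_w-a_u$ is positive on $(0,\infty)$ and is at least $cr$ near $0$. It also tends to $\lambda-1>0$ at infinity. Thus $a_w-a_u\ge c'\min\{r,1\}\ge c''a_u$ with $c',c''>0$, that is, $q(\lambda)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
By Lemma \ref{basic}, the quotient $\lambda a_v(\lambda r)/a_u(r)$ extends continuously to $(\lambda,r)\in[1,\infty)\times[0,\infty]$, and it is at least $c\lambda$ for some $c>0$. So $q$ is continuous and $q(\lambda)\to\infty$ as $\lambda\to\infty$. By Lemma \ref{strict}, $q$ does not take the value $1$ on $(1,\infty)$. Hence $q\ge1$ on $[1,\infty)$.
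\end{proof}

The uniqueness in Theorem \ref{main} follows. Indeed, Theorem \ref{comparison} with $\lambda=1$ shows that both $v/u$ and $u/v$ are decreasing. So $v=cu$ for a constant $c>0$, and \eqref{main-eq} forces $c^{2p-2}=1$. Existence is part of Proposition \ref{known}.

\section{Nondegeneracy of ground states}
Let $p\ge2$, let $u$ be a decreasing solution, and write $W=W_u$ and $a=a_u$. The operator in \eqref{linearized} is $L=-\Delta+1-P$, where
\[
P\phi=(p-1)W\phi+p\,u^{p-1}I_\alpha*(u^{p-1}\phi).
\]
Since $I_\alpha\in L^1+L^\infty$ and $u^{p-1}\in L^1\cap L^\infty$, the symmetric operator $P$ is bounded on every $L^s$. By the usual bootstrap, a solution $\phi\in L^2$ of $L\phi=0$ belongs to $W^{2,s}$ for all $s\in[2,\infty)$. In particular $\phi$ and $\nabla\phi$ are bounded and continuous.

We record three standard identities:
\begin{equation}\label{identities}
Lu=-(2p-2)Wu,\qquad L\,\partial_{x_i}u=0,\qquad L\big((\gamma-ra)u\big)=-2u .
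\end{equation}
The first is immediate. For the others, differentiate \eqref{main-eq} in $x_i$, and differentiate \eqref{dilated} with $v=u$ in $\lambda$ at $\lambda=1$. This is justified by the decay in Lemma \ref{basic}.

Let $\phi\in L^2$ solve $L\phi=0$ and be orthogonal to every $\partial_{x_i}u$. We must show that $\phi=0$.

\subsection{Reduction to radial functions}\label{nonradial}
Fix a unit vector $e$. Let $\Sigma=\{x\cdot e>0\}$, and let $\bar x$ be the reflection of $x$ in $\partial\Sigma$. The functions $\eta(x)=\phi(x)-\phi(\bar x)$ and $\theta=-\partial_eu$ are odd under this reflection, and both are fixed by $T=(-\Delta+1)^{-1}P$. Moreover $\theta>0$ in $\Sigma$, and $\int_\Sigma\eta\theta=\int\phi\theta=0$.

Identify odd functions with their restrictions to $\Sigma$. Convolution with a radial, strictly decreasing function $K$ then has the kernel $K(x-y)-K(x-\bar y)$, which is positive on $\Sigma\times\Sigma$. This applies to $I_\alpha$ and to the Bessel kernel of $(-\Delta+1)^{-1}$. So $T$ has a positive kernel on $\Sigma\times\Sigma$, and $P\theta>0$ in $\Sigma$.

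If $\eta\ne0$, then $\eta$ changes sign in $\Sigma$, and therefore $|\eta|=|T\eta|<T|\eta|$ there. As $P$ and $(-\Delta+1)^{-1}$ are symmetric,
\[
\int_\Sigma|\eta|\,P\theta<\int_\Sigma(T|\eta|)\,P\theta=\int_\Sigma|\eta|\,PT\theta=\int_\Sigma|\eta|\,P\theta ,
\]
which is absurd. Hence $\eta=0$ for every $e$, and $\phi$ is radial.

\subsection{Nondegeneracy for radial functions}\label{radial}
Put $f=u^p$, $F=Wu^2=f\,(I_\alpha*f)$ and $\chi_r=\one_r-m_F(r)$. Define
\[
\mathcal B(\varphi,\psi)=(p-2)\int F\varphi\psi+p\,D(f\varphi,f\psi),\qquad M(r,s)=\mathcal B(\chi_r,\one_s).
\]
Since $\mathcal B(\chi_r,1)=(2p-2)\int F\chi_r=0$, the kernel $M(r,s)=\mathcal B(\chi_r,\chi_s)$ is symmetric. It is also nonnegative, because
\[
\int F\chi_r\one_s=\big(m_F(\min\{r,s\})-m_F(r)m_F(s)\big)\int F\ge0,
\]
and $D(f\chi_r,f\one_s)\ge0$ by Proposition \ref{correlation}. We also set
\[
\sigma(r)=\omega r^{N-1}u(r)^2,\qquad \rho(r)=-\int\chi_ru^2=\big(m_F(r)-m_{u^2}(r)\big)\int u^2 .
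\]
Lemma \ref{crossing} shows that $\rho>0$ on $(0,\infty)$.

Suppose that $h$ is a radial $C^1$ function with $|h'|\le C/u$, and that $L(uh)=-\kappa u$ for a constant $\kappa$. Multiplied by $u$, this equation reads
\[
-\operatorname{div}(u^2\nabla h)=(p-2)Fh+p\,f\,I_\alpha*(fh)-\kappa u^2 .
\]
Integrate it against $\chi_r$. As $\sigma h'\to0$ at infinity, we obtain $-\sigma(r)h'(r)=\mathcal B(\chi_r,h)+\kappa\rho(r)$. Inserting $h=h(0)+\int_0^\infty h'(s)(1-\one_s)\,ds$ gives
\begin{equation}\label{integral-eq}
-\sigma(r)h'(r)=-\int_0^\infty M(r,s)h'(s)\,ds+\kappa\rho(r).
\end{equation}
Fubini's theorem applies here because $|\mathcal B(\chi_r,\psi)|\le C\int u^2|\psi|$ and $\int_0^{|x|}|h'|\le C|x|/u(x)$.

We use \eqref{integral-eq} twice. First take $h=\gamma-ra$ and $\kappa=2$, as \eqref{identities} allows. The function $\zeta=(ra)'$ is $O(1+r)$ by Lemma \ref{basic}, and
\begin{equation}\label{super}
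\sigma(r)\zeta(r)=\int_0^\infty M(r,s)\zeta(s)\,ds+2\rho(r).
\end{equation}
Theorem \ref{comparison} with $v=u$ says that $\lambda r\,a(\lambda r)\ge r\,a(r)$ for all $\lambda\ge1$, so $\zeta\ge0$.

Next take $h=\phi/u$ and $\kappa=0$; note that $uh'=\phi'+a\phi$ is bounded. Since $M\ge0$,
\[
\sigma(r)|h'(r)|\le\int_0^\infty M(r,s)|h'(s)|\,ds .
\]
Multiply by $\zeta(r)$, integrate, and use the symmetry of $M$ and \eqref{super}:
\[
\int_0^\infty\sigma\zeta|h'|\,dr\le\int_0^\infty(\sigma\zeta-2\rho)|h'|\,dr .
\]
The left side is finite, because $\sigma\zeta|h'|\le C(1+r)^Nu$. As $\rho>0$, we conclude that $h'=0$. So $\phi$ is a multiple of $u$, and $Lu\ne0$ gives $\phi=0$. Theorem \ref{main} is proved. \qed

\begin{remark}
For $p>2$, the same argument works with $I_\alpha$ replaced by the constant $1$ and $\alpha$ by $N$. Proposition \ref{correlation} is then an equality, and the nonlocal part of $P$ vanishes on odd functions. Thus the decreasing solution of
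\begin{equation}\label{limit-eq}
-\Delta v+v=\Big(\int v^p\Big)v^{p-1}
\end{equation}
is unique and nondegenerate, as in \cite[Theorem 1.2]{Seok}. After multiplying $v$ by a constant, we also recover Kwong's uniqueness theorem for decreasing solutions of $-\Delta U+U=U^{p-1}$.
\end{remark}

\section{Limit profiles of ground states}
Although we did not need the limit profiles, we derive them for completeness. Let $2^*=\frac{2N}{N-2}$. We use three known facts.
\begin{enumerate}[$(a)$]
\item Ground states maximize $D(|w|^p,|w|^p)/\|w\|_{H^1}^{2p}$ over $H^1\setminus\{0\}$ \cite{MV}.
\item For $2<k<2^*$, the radial subspace of $H^1$ embeds compactly in $L^k$ \cite{Strauss}.
\item For $2<k<2^*$, the equation $-\Delta U+U=U^{k-1}$ has exactly one positive radial solution $U_k\in H^1$ \cite{K}.
\end{enumerate}

\begin{prop}[{\cite[Theorems 1.1 and 1.3]{Seok}}]
Let $u_\alpha$ be positive radial ground states of \eqref{main-eq}.
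\begin{enumerate}[$(i)$]
\item If $1<p<\frac N{N-2}$, then $u_\alpha\to U_{2p}$ in $H^1$ as $\alpha\to0$.
\item If $2<p<2^*$, then $c_\alpha^{1/(2p-2)}u_\alpha\to\big(\int U_p^p\big)^{-1/(2p-2)}U_p$ in $H^1$ as $\alpha\to N$.
\end{enumerate}
\end{prop}

\begin{proof}
In case $(i)$, fix $s$ with $\max\{1,2/p\}<s<2$ and put
\[
X=L^s\cap L^2,\qquad Q_\alpha(f)=D(f,f)=\int|\xi|^{-\alpha}|\hat f|^2,\qquad Q(f)=\int f^2 .
\]
In case $(ii)$, fix $s$ with $1<s<2^*/p$ and put
\[
X=L^1\cap L^s,\qquad Q_\alpha(f)=\int(|\cdot|^{\alpha-N}*f)f,\qquad Q(f)=\Big(\int f\Big)^2 .
\]
Fix a small $\delta>0$. For $\alpha$ near the endpoint, the weight $|\xi|^{-\alpha}$ or $|x|^{\alpha-N}$ is at most $1+|\cdot|^{-\delta}\one_1$. The Hausdorff--Young and H\"older inequalities then give $|Q_\alpha(f)|\le C\|f\|_X^2$ uniformly in $\alpha$, and dominated convergence gives $Q_\alpha(f)\to Q(f)$. Hence $Q_{\alpha_j}(f_j)\to Q(f)$ whenever $\alpha_j$ tends to the endpoint and $f_j\to f$ in $X$.

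Along a subsequence, $w_j=u_{\alpha_j}/\|u_{\alpha_j}\|_{H^1}$ converges weakly to a radial $w\ge0$, and $w_j^p\to w^p$ in $X$ by $(b)$. By $(a)$, $Q_{\alpha_j}(w_j^p)\ge Q_{\alpha_j}(|\eta|^p)$ for every $\eta$ in the unit ball of $H^1$. In the limit, $w$ maximizes $Q(|\eta|^p)$ on that ball. Thus $\|w\|_{H^1}=1$, and $w_j\to w$ strongly.

Testing \eqref{main-eq} with $u_{\alpha_j}$ shows that the ground state, rescaled as in the statement, equals $Q_{\alpha_j}(w_j^p)^{-1/(2p-2)}w_j$. It therefore converges to $v=Q(w^p)^{-1/(2p-2)}w$. By the Lagrange multiplier rule, $v$ solves $-\Delta v+v=v^{2p-1}$ in case $(i)$ and \eqref{limit-eq} in case $(ii)$. It is positive by the maximum principle, so $(c)$ identifies it as the stated limit, independently of the subsequence.
\end{proof}

\end{document}
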